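# Local moves for orientations of grids in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Propp's lattice theorem implies that orientations of a plane graph with the same indegrees are related by local moves. Its proof uses height functions, which are unavailable above dimension two. Here I settle the corresponding problem for Eulerian orientations of toroidal grids in every dimension, by giving a complete set of invariants for the reversal of unit squares. In dimension three, all orientations with a given non-extremal flux that admit even one move form a single class. When hexagons may be reversed as well, there is a sharp threshold. On one side of an explicit surface in the space of fluxes, these two moves connect all orientations of a given flux. On the other side, no moves of bounded size do. In dimension 27 and above, bounded moves fail at every non-extremal flux. By contrast, squares connect all bounded integer flows on a box of any dimension.

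## 1. Statement of results.

Propp [13], building on Pretzel [12] and Thurston [19], showed that twisting faces connects the orientations and matchings of a plane graph. For matchings on the two-dimensional torus he showed that, away from extremal cases, the only obstruction is cohomological. The three-dimensional version of the orientation problem is the cubic ice model of Hermele, Fisher and Balents [9]. This paper determines all of its obstructions, in every dimension.

Fix $d\ge2$ and $n_1,\dots,n_d\ge3$. Let $T$ be the graph on $\mathbf Z_{n_1}\times\dots\times\mathbf Z_{n_d}$ in which an **$i$-edge** joins $x$ to $x+e_i$. Put $N=n_1\cdots n_d$. A **flat** is the subgraph obtained by fixing some of the coordinates; the remaining coordinates are its **directions**. Flats of dimension one and two are **lines** and **planes**. There are $A_i=N/n_i$ lines of direction $i$, or **$i$-lines**.

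An orientation is **Eulerian** if indegree equals outdegree at every vertex. An $i$-edge is **positive** if it points from $x$ to $x+e_i$, and **negative** otherwise. In an Eulerian orientation, the number $\phi_i$ of positive edges between the layers $x_i=t$ and $x_i=t+1$ does not depend on $t$. The vector $\phi$ is the **flux**. It is **non-extremal** if $0<\phi_i<A_i$ for all $i$, and **balanced** if $\phi_i=A_i/2$ for all $i$. The same definitions apply inside any flat.

A **square** is a cycle $x,\ x+e_i,\ x+e_i+e_k,\ x+e_k$ with $i\ne k$. A **twist** reverses a directed square. Twists preserve indegrees and flux. Two orientations related by twists are **equivalent**, or in the same **class**. When all $n_i$ are even, the edges directed from even to odd vertices form a $d$-regular spanning subgraph, and twists become the face twists of [13].

An orientation is **straight** if every line is a directed cycle. A straight orientation is simply a choice of sign for each line, and these orientations will take the place of height functions.

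The first theorem also applies to flows. For $s\in\{\frac12,1,\frac32,\dots\}$, an **$s$-flow** is a divergence-free flow with values in $\{-s,-s+1,\dots,s\}$. A twist adds a unit circulation around a square, provided that the values stay in range. The $\frac12$-flows are the Eulerian orientations. A **box** is a Cartesian product of paths.

**Theorem 1.** *Every Eulerian orientation of $T$ can be made straight by $O(dN^2)$ twists. For every integer $s\ge1$, any two $s$-flows on a box of any dimension are related by twists.*

Call an edge **movable** for $R$ if it is reversed in some orientation equivalent to $R$. The connected components of the graph formed by the movable edges are the **blocks** of $R$. A class is **full** if every edge is movable.

**Theorem 2.** *Let $R$ and $S$ be Eulerian orientations of $T$.*

*(a) Every block $F$ of $R$ is a flat of dimension at least two, on which $R$ is Eulerian with non-extremal flux. If $k$ is not a direction of $F$, the $k$-lines that meet $F$ are directed cycles, all of the same sign.*

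*(b) $R$ and $S$ are equivalent if and only if they have the same blocks, have the same flux in each block, and agree outside the blocks.*

*(c) There is exactly one full class for each non-extremal flux.*

The blocks can be computed in polynomial time. On a large torus, all but an exponentially small fraction of the Eulerian orientations lie in full classes (Proposition 13).

In dimension three the answer is more explicit. A **hexagon** is the 6-cycle left when two opposite corners are deleted from a unit cube. Put
$$\rho_i=\frac{\min(\phi_i,A_i-\phi_i)}{A_i},\qquad Q=\rho_1+\rho_2+\rho_3+2\sqrt{\rho_1\rho_2\rho_3}.$$

**Theorem 3.** *Let $d=3$, and consider the Eulerian orientations with a given non-extremal flux.*

*(a) Those that contain a directed square form a single class. For balanced flux, the number of classes is exactly*
$$1+2\binom{n_1}{n_1/2}\binom{n_2}{n_2/2}\binom{n_3}{n_3/2}.$$

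*(b) If $Q>1$, any two of them are related by reversals of directed squares and hexagons.*

*(c) For each $\delta>0$ there is an $\varepsilon>0$ such that, if $Q\le1-\delta$, one of them has no directed cycle shorter than $\varepsilon\min_i n_i$.*

By Theorem 2(c), a non-extremal flux is shared by more than one orientation. Part (c) therefore rules out every set of moves of bounded size. In terms of the mean signs $m_i=2\phi_i/A_i-1$, the condition $Q>1$ reads
$$\arccos|m_1|+\arccos|m_2|+\arccos|m_3|>\pi .$$
In high dimensions there is no such region of good fluxes.

**Theorem 4.** *For each $d\ge27$ there is an $\varepsilon>0$ such that, for all $n$, every flux on $\mathbf Z_n^d$ belongs to an Eulerian orientation with no directed cycle shorter than $\varepsilon n$.*

Theorems 1 and 2 are proved in Sections 2 and 3, and Theorems 3 and 4 in Section 4. Section 5 describes related work and what is left open.

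## 2. Straightening.

This section proves Theorem 1: twists straighten every Eulerian orientation of a torus, and they connect the integer $s$-flows on a box. The idea is to compare each layer with the next.

Write the torus or box as a product $H\times C$, where $C$ is a cycle or path with $n$ vertices. A **ladder** consists of two copies of a simple path of $H$ in consecutive layers, together with the **rungs** joining them. Its boundary consists of the two paths and the two end rungs.

**Proposition 5.** *If adding a unit circulation around the boundary of a ladder turns one $s$-flow into another, the same change can be made by twisting each square of the ladder once.*

*Proof.* Use induction on the number of squares. An interior rung divides the circulation into two smaller ones, which traverse that rung in opposite directions. Since $2s\ge1$, the flow on the rung can be increased in at least one of its two directions. Add the corresponding circulation first, and then the other. ∎

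Let $u_t(h)$ be the flow from $(h,t)$ to $(h,t+1)$. If $C$ is the path $1,\dots,n$, put $u_0=u_n=0$. This is an allowed value, because $s$ is then an integer. Define
$$g_t(h)=u_t(h)-u_{t-1}(h).$$
The numbers $g_t(h)$ for fixed $h$ form the **column** of $h$. Each column sums to zero.

**Proposition 6.** *Suppose $g_t(h)\ne g_{t+1}(h)$. By twisting the squares of one ladder, we can pass one unit from the larger of these two entries to the smaller. The only other change to $g$ is a transfer of the same kind in one other column.*

*Proof.* Let $f_t$ be the flow within layer $t$, regarded as a flow on $H$. Its net outflow at $p$ is $-g_t(p)$. So $f_{t+1}-f_t$ is an integer flow whose net outflow at $p$ is
$$D(p)=g_t(p)-g_{t+1}(p)=2u_t(p)-u_{t-1}(p)-u_{t+1}(p).$$
Decompose this flow into paths and cycles. Since $D(h)\ne0$, there is a simple path from some $p$ with $D(p)>0$ to some $q$ with $D(q)<0$, having $h$ as one of its ends, along which $f_{t+1}-f_t\ge1$.

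Add the unit circulation that runs from $p$ to $q$ in layer $t$, up at $q$, back to $p$ in layer $t+1$, and down at $p$. Along the path, the new values lie between the old values of $f_t$ and $f_{t+1}$. Since $D(p)>0$, the value $u_t(p)$ exceeds one of $u_{t\pm1}(p)$, so it may be decreased. Likewise $u_t(q)$ may be increased. The result is an $s$-flow, so Proposition 5 applies. The effect on the columns of $p$ and $q$ is as stated. ∎

*Proof of Theorem 1.* Let $W=\sum_{h,t}g_t(h)^2$. Passing a unit from an entry $a$ to an entry $b<a$ changes $W$ by $2-2(a-b)$. So the transfer either decreases $W$ or merely interchanges the two entries.

Suppose some column is not zero. It then has two entries of opposite signs, at positions $t$ and $t'$, with only zeros between them. Apply Proposition 6 to this column at $t,t+1,\dots$, stopping as soon as $W$ decreases. The transfers in other columns never increase $W$. Until $W$ decreases, each step moves the first entry one place toward the second. Once they are adjacent they differ by at least 2, and the next step decreases $W$.

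Repeating this, we reach $g=0$. On a torus, every line in the direction of $C$ is now directed. On a box, $u=0$. In both cases each layer carries a divergence-free flow, and induction on the dimension applies to each layer separately. We arrive at a straight orientation of the torus, or at the zero flow on the box.

For orientations, $W\le N$ initially. Each decrease uses at most $n$ ladders, each with fewer than $N/n$ squares. So each direction costs $O(N^2)$ twists. ∎

**Example 7.** Any two straight orientations differ by reversing lines. Hence squares and lines together connect all Eulerian orientations of $T$, whatever their flux. The torus $\mathbf Z_4^d$ is the hypercube of dimension $2d$, and its lines are 4-cycles. So any two Eulerian orientations of a hypercube are related by reversing directed 4-cycles.

## 3. Blocks.

This section proves Theorem 2: the blocks are flats, and a class is determined by its blocks, their fluxes, and the edges outside them. I will first study a coarser move on straight orientations, and then show that twists can achieve nothing more.

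In a straight orientation, a set of parallel lines is **mixed** if both signs occur in it. A plane is **active** if both of its families of lines are mixed. An **exchange** permutes the signs in one family of an active plane.

**Proposition 8.** *Every exchange is a composition of twists in its plane.*

*Proof.* It suffices to interchange the signs of adjacent lines $L$ and $L'$, with $L$ positive and $L'$ negative. Since the other family is mixed, some rung points from $L'$ to $L$ and another points from $L$ to $L'$. These two rungs cut the band between the lines into two ladders, one of which has a directed boundary. Reverse that boundary by Proposition 5. The boundary of the other ladder is now directed. Reversing it restores the two rungs and completes the reversal of $L$ and $L'$. ∎

Let $F$ be a flat of dimension $m\ge2$. A straight orientation of $F$ is a **star** with center $o$ if every plane of $F$ through the vertex $o$ is active. It is **fluid** if it can be obtained from a star by exchanges in $F$. The flux of a fluid orientation is non-extremal.

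**Proposition 9.** *Let $\phi$ be a non-extremal flux on $F$. There is a star of flux $\phi$ with any prescribed center, and one in which any prescribed line has a prescribed sign. If $\phi+e_i$ is also non-extremal and $L$ is an $i$-line, there are stars of fluxes $\phi$ and $\phi+e_i$ that differ only on $L$.*

*Proof.* Fix a direction $j$ of $F$, and let $A$ be the number of $j$-lines in $F$. Since $A\ge3^{m-1}$, we have $(A-1)/2\ge m-1$. Call the sign $+$ rare if $\phi_j<A/2$, and call $-$ rare otherwise.

Give the rare sign to the $j$-line through $o$. Give the opposite sign to the $m-1$ parallel lines through the points $o+e_l$, where $l$ runs over the other directions of $F$. Choose the remaining signs so as to obtain $\phi_j$. Doing this for all $j$ gives a star with center $o$. Translates of stars are stars, and both signs occur in each direction, so any one line can be given either sign.

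Now suppose $\phi+e_i$ is non-extremal, and keep the rare sign defined by $\phi$. In direction $i$, both fluxes call for at least one line of the rare sign and at least $(A-1)/2$ of the opposite sign. So the $m$ prescribed signs are compatible with both fluxes. In the star of flux $\phi$, some unprescribed $i$-line is therefore negative, and reversing it gives a star. Translate both stars so that this line is $L$. ∎

**Proposition 10.** *Let $F$ be a flat of dimension $m\ge2$.*

*(i) Fluid orientations of $F$ with the same flux are related by exchanges in $F$.*

*(ii) Suppose $m\ge3$, and let $H\subset F$ be a flat having all the directions of $F$ except $k$. If a straight orientation of $F$ is fluid on $H$ and its $k$-lines are mixed, then it is fluid on $F$.*

*Proof.* For $m=2$, statement (i) is immediate. Let $m\ge3$, and assume (i) in dimension $m-1$. Fix a non-extremal flux $\phi$ on $F$. Let $\mathcal A(H)$ be the set of straight orientations of $F$ with flux $\phi$ that are fluid on $H$. I claim that exchanges connect $\mathcal A(H)$. Three operations are available.

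*Resetting $H$.* By induction, we may replace the orientation on $H$ by any fluid orientation with the same flux, changing nothing else.

*Permuting the $k$-lines.* Take two adjacent $k$-lines of opposite signs. Their plane contains a line $L$ of $H$. Reset $H$ so that $L$ and $L+e_k$ have opposite signs. The plane is now active. Interchange the signs of the two $k$-lines, and restore $H$. Such transpositions generate all permutations of the signs of the $k$-lines.

*Transferring a sign.* Let $\psi$ be the flux on $H$. Suppose that $\psi+e_i$ is non-extremal and that $L'$ is a positive $i$-line outside $H$. Let $P$ be the plane through $L'$ with directions $i$ and $k$, and let $L=P\cap H$. By Proposition 9, reset $H$ to a star in which $L$ is negative and which remains a star when $L$ is reversed. Permute the $k$-lines so that those in $P$ are mixed. Interchange the signs of $L$ and $L'$, and restore the $k$-lines.

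The result lies in $\mathcal A(H)$ and has flux $\psi+e_i$ on $H$. Outside $H$, only $L'$ has changed. In the same way, if $\psi-e_i$ is non-extremal, any negative $i$-line outside $H$ can be made positive.

Now take two members of $\mathcal A(H)$. Use transfers to bring the flux on $H$ of the first to that of the second, one unit at a time. The intermediate fluxes are non-extremal. The required lines outside $H$ exist because the fluxes on $F$ agree.

Since $H$ has at least three $i$-lines, at least one of $\psi\pm e_i$ is non-extremal. Two transfers, in a suitable order, therefore interchange the signs of any two $i$-lines outside $H$. So we can make the two orientations agree on all lines disjoint from $H$. Permuting the $k$-lines and resetting $H$ finishes the proof of the claim.

A star of flux $\phi$ belongs to $\mathcal A(H)$ for every $(m-1)$-dimensional flat $H$ through its center. Two adjacent vertices lie in a common such flat, and every vertex is the center of a star. Hence all stars of flux $\phi$ are related by exchanges, which proves (i). An orientation as in (ii) has non-extremal flux, so it lies in a set $\mathcal A(H)$. That set contains a star, which proves (ii). ∎

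A family of pairwise vertex-disjoint flats **encloses** a straight orientation if:

1. every active plane lies in one of the flats; and
2. for each flat $F$ of the family and each direction $k$ not of $F$, the $k$-lines meeting $F$ all have the same sign.

**Proposition 11.** *If a family of flats encloses $R$, then every edge movable for $R$ lies in one of the flats.*

*Proof.* Let $S$ be any orientation that agrees with $R$ outside the flats. It suffices to show that every directed square of $S$ lies in one of them. Let the square have directions $i$ and $k$. If it meets a flat of the family having both directions, it lies in that flat.

Suppose it meets a flat $F$ having direction $i$ but not $k$. Then both of its $k$-edges lie on lines that meet $F$. These lines have no edges in any flat of the family, by disjointness. So the two edges have the same sign, and the square is not directed.

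In the remaining case no edge of the square lies in a flat of the family. The square is then directed in $R$, so its plane is active. This contradicts condition 1. ∎

**Proposition 12.** *Every straight orientation $R$ is enclosed by a family of flats on each of which $R$ is fluid.*

*Proof.* Let $\mathcal W$ be the set of orientations obtainable from $R$ by exchanges. Consider the flats on which some member of $\mathcal W$ is fluid, and let $\mathcal F$ consist of the maximal ones. Fix $F\in\mathcal F$, and let $S\in\mathcal W$ be fluid on $F$. By Proposition 10(ii) and maximality, $S$ satisfies condition 2 at $F$.

I claim that every active plane $P$ of $S$ that meets $F$ lies in $F$. If exactly one direction $k$ of $P$ is not a direction of $F$, then all the $k$-lines of $P$ meet $F$, so they are not mixed. If neither direction of $P$ is a direction of $F$, then $P$ meets $F$ in a single vertex $x$. Let $k$ be a direction of $P$. Some exchange in $P$ reverses the $k$-line through $x$, and it changes no other line meeting $F$. The result is a member of $\mathcal W$ that is fluid on $F$ and violates condition 2. This is impossible, and the claim follows.

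Thus every exchange available in $S$ takes place inside $F$ or in a plane disjoint from $F$, and leaves the orientation fluid on $F$. By induction, every member of $\mathcal W$ is fluid on $F$, satisfies condition 2 there, and satisfies the claim.

Suppose that distinct $F,F'\in\mathcal F$ share a vertex $x$. Then $F'$ has a direction $k$ that $F$ lacks. By Propositions 9 and 10(i), applied to $F'$, the $k$-line through $x$ takes both signs in $\mathcal W$. So it lies in an active plane of some member of $\mathcal W$. That plane meets $F$ without lying in it, contrary to the claim. Hence the flats of $\mathcal F$ are disjoint.

Finally, $R$ is fluid on each of its active planes, so each of them lies in a member of $\mathcal F$. ∎

*Proof of Theorem 2.* By Theorem 1, $R$ is equivalent to a straight orientation $R'$. Take the family given by Proposition 12 for $R'$. Every edge in these flats is movable, by Propositions 8, 9 and 10(i). No other edge is movable, by Proposition 11. So these flats are the blocks.

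Each line not contained in a block is directed in $R$ as it is in $R'$. Every twist occurs inside a block, and preserves both the Eulerian condition and the flux there. This proves (a) and the necessity of the conditions in (b).

Conversely, suppose $R$ and $S$ satisfy those conditions, and straighten both. The results agree outside the blocks. On each block they are fluid and have the same flux, so they are equivalent by Proposition 10(i). This proves (b). A star on $T$ lies in a full class, so (c) follows from (b) and Proposition 9. ∎

To compute the blocks, straighten the orientation and list its active planes. Whenever two listed flats meet, replace them by the smallest flat containing both. Whenever a listed flat violates condition 2 in direction $k$, add $k$ to its directions. By Theorem 2(a), each listed flat always lies in a block. When the process stops the list encloses the orientation, so it is the list of blocks.

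There is also a local test for fullness. If at some vertex there are edges of all $d$ directions that lie on directed squares, then the block of that vertex is all of $T$.

**Proposition 13.** *The number of classes lies between $2^{\max A_i}$ and $2^{\sum A_i}$. The fraction of Eulerian orientations that are not in full classes is at most $2^{-N(1/72-\sum 1/n_i)}$.*

*Proof.* There are $2^{\sum A_i}$ straight orientations, and every class contains one. If the $i$-lines have arbitrary signs and all other lines are positive, no square is directed. This proves the first statement.

Let $E(F)$ be the number of Eulerian orientations of $F$, and write $T=H\times\mathbf Z_n$. Choose a matching of $H$ with at least $|H|/3$ edges. Together with the disjoint pairs of layers $(0,1),(2,3),\dots$, it determines at least $N/9$ disjoint squares.

Give the layers independent uniform Eulerian orientations, and give the lines crossing them independent uniform signs. Each chosen square is directed with probability $1/8$. Now reverse any subset of the chosen squares that are directed. The subset and the original orientation can be recovered from the result, because the edges between layers 1 and 2 still show the signs of the lines. Jensen's inequality gives
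$$E(T)\ge2^{N/72}E(H)^n.$$

If $F$ is a flat in $H$, then $E(H)\ge E(F)^{|H|/|F|}$: orient the translates of $F$ independently, and make all other lines positive. Put $M=2^{-N/72}E(T)\ge1$. Then $E(F)\le M^{|F|/N}$ for every flat $F\ne T$. Since blocks are disjoint, a class that is not full has at most $M$ members. Multiply by the number of classes. ∎

## 4. Frozen orientations.

An Eulerian orientation is **frozen** if it has no directed square. By Theorem 1, frozen orientations are straight.

I begin with Theorem 3, which places the three-dimensional threshold at $Q=1$. Write the coordinates as $x,y,z$. A straight orientation is given by the signs $f(y,z)$, $g(x,z)$ and $h(x,y)$ of its lines in directions 1, 2 and 3. Call it **cyclic** if $f,g,h$ depend only on $y,z,x$ respectively, or only on $z,x,y$ respectively. A cyclic orientation has no active plane, so it is frozen.

**Proposition 14.** *Let $d=3$. A frozen orientation with non-extremal flux is cyclic or has $Q\le1$.*

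*Proof.* Let $Z_f$ be the set of $z$ for which $f(\cdot,z)$ is not constant. Define $Y_f,X_g,Z_g,X_h,Y_h$ in the same way. No plane is active, by Proposition 8, so
$$Z_f\cap Z_g=X_g\cap X_h=Y_h\cap Y_f=\varnothing .$$
Since the flux is non-extremal, none of $f,g,h$ is constant.

Suppose one of the six sets is a whole circle. By symmetry let it be $Z_f$. Then $Z_g$ is empty, so $g$ is a non-constant function of $z$ alone, and $X_g$ is a whole circle. Hence $h$ is a non-constant function of $x$ alone, and $Y_h$ is a whole circle. Hence $f$ depends only on $y$, and the orientation is cyclic.

Otherwise choose $y_0\notin Y_f$ and $z_0\notin Z_f$. Then $f$ equals $f(y_0,z_0)$ outside the rectangle $Y_f\times Z_f$. The same reasoning applies to $g$ and $h$. With $a=|Y_f|/n_2$, $b=|Z_g|/n_3$ and $c=|X_h|/n_1$, we obtain
$$\rho_1\le a(1-b),\qquad \rho_2\le b(1-c),\qquad \rho_3\le c(1-a).$$
Put $p=abc$ and $q=(1-a)(1-b)(1-c)$. The three bounds have sum $1-p-q$ and product $pq$. Therefore $Q\le1-(\sqrt p-\sqrt q)^2\le1$. ∎

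**Proposition 15.** *A cyclic orientation with non-extremal flux has a directed hexagon.*

*Proof.* By symmetry let the signs be $f(y),g(z),h(x)$. Choose a unit cube across which all three change sign, and label its vertices by $(\xi,\eta,\zeta)\in\mathbf Z_2^3$. The indicators that the three cube edges at a vertex point outward are
$$(\xi+\eta+c_1,\ \eta+\zeta+c_2,\ \zeta+\xi+c_3)$$
for certain constants $c_i$. Reversing all edges if necessary, assume that $c_1+c_2+c_3=1$. Then each indicator vector of odd weight occurs at exactly two opposite vertices.

So two opposite vertices are sources in the cube, and the other six have outdegree 1. The outgoing edges of those six cannot end at a source. They therefore form a directed hexagon. ∎

*Proof of Theorem 3.* (a) An orientation with a directed square has a block. If that block were a plane, every line in the third direction would meet it, and the flux would be extremal by Theorem 2(a). So the class is full, and Theorem 2(c) gives the first statement.

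Every other class consists of one frozen orientation. Balanced flux has $Q>1$, so the frozen orientations are exactly the cyclic ones. There are two types, and an orientation of either type is given by three balanced sign sequences.

(b) By (a), it suffices to treat a frozen orientation. It is cyclic by Proposition 14, and has a directed hexagon by Proposition 15. Reversing the hexagon preserves the flux and gives an orientation that is not straight. By Theorem 1, that orientation has a directed square.

(c) Put $n=\min n_i$. By taking $\varepsilon$ small we may assume that $n$ is large in terms of $\delta$. After reflecting coordinates, $\rho_i$ is the fraction of $i$-lines that must be negative.

Choose $\eta>0$ so that the numbers $r_i=\rho_i+\eta$ satisfy $r_1+r_2+r_3+2\sigma=1$, where $\sigma=\sqrt{r_1r_2r_3}$. By uniform continuity, $\eta$ is bounded below in terms of $\delta$. Set
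$$a=\frac{r_1+\sigma}{1-r_2},\qquad b=\frac{r_2+\sigma}{1-r_3},\qquad c=\frac{r_3+\sigma}{1-r_1}.$$
We have $1-b=(r_1+\sigma)/(1-r_3)$ and $(r_1+\sigma)^2=r_1(1-r_2)(1-r_3)$. These identities and their cyclic shifts show that $a,b,c\in(0,1)$ and
$$a(1-b)=r_1,\qquad b(1-c)=r_2,\qquad c(1-a)=r_3.$$

In $\mathbf Z_{n_2}$, choose arcs $Y$ and $Y'$ of relative sizes at least $a-\eta/2$ and $1-a-\eta/2$, at distance at least $\varepsilon n$ from each other. Choose $Z,Z'$ in the same way using $b$, and $X,X'$ using $c$. Place the negative 1-lines in $Y\times Z'$, the negative 2-lines in $Z\times X'$, and the negative 3-lines in $X\times Y'$. There is room, since these rectangles have relative areas at least $r_i-\eta=\rho_i$. Negative lines of different directions are now at distance at least $\varepsilon n$.

A directed cycle shorter than $n$ cannot wind around the torus. It therefore uses at least two directions, and has a negative edge in each direction that it uses. So its length is at least $\varepsilon n$. ∎

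**Example 16.** Theorem 3(a) does not hold in all dimensions. In dimension five, give the lines in the first three directions a cyclic pattern of non-extremal flux, independent of $x_4$ and $x_5$. Make every plane with directions 4 and 5 active. These planes enclose the orientation, so they are its blocks. The flux is non-extremal, and the class is neither frozen nor full.

It remains to prove Theorem 4, that every flux is obstructed when $d\ge27$. The three rectangles used above come from a partition of $\{0,1\}^3$ into subcubes. Iterating that partition makes room for more negative lines.

**Proposition 17.** *The cube $\{0,1\}^{27}$ has a partition into subcubes, each with at least two fixed coordinates, such that every coordinate is free on subcubes of total measure $37/64$.*

*Proof.* Partition $\{0,1\}^3$ into
$$*10,\qquad 0{*}1,\qquad 10*,\qquad 000,\qquad 111 .$$
Each coordinate is fixed with probability $3/4$. Color the first two subcubes 1 and the others 0, so that each color has measure $1/2$.

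Given a partition of $\{0,1\}^m$ with such a coloring, construct one of $\{0,1\}^{3m}$ as follows. A point consists of three groups of $m$ bits, and each group determines a subcube and a color. The triple of colors lies in one of the five displayed subcubes. For each group in a fixed position of that subcube, record the group's own subcube. Leave a group in a free position entirely free. Give the resulting subcube the color of the displayed one.

This is again a partition with two equally likely colors, and each part has at least two fixed coordinates. Whether a group is in a free position depends only on the other two groups. So the probability that a given coordinate is fixed is multiplied by $3/4$. Two iterations give $27$ coordinates, each fixed with probability $27/64$. ∎

*Proof of Theorem 4.* Extend this partition to $\{0,1\}^d$ by leaving the extra coordinates free. As before, we may assume that $n$ is large and that at most half of the lines in each direction must be negative.

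For small $\varepsilon$, choose arcs $J_0,J_1,K_1,\dots,K_d$ in $\mathbf Z_n$, pairwise at distance at least $\varepsilon n$, such that $|K_i|\ge\varepsilon n$ and
$$|J_0|=|J_1|=\gamma n/2,\qquad \tfrac{37}{64}\,\gamma^d>\tfrac12 .$$
For each subcube $C$, define a region $B_C$ by requiring $x_j\in J_{C_j}$ for every fixed coordinate $j$. For each $i$, define a region $B_i$ by requiring $x_j\in K_i$ for all $j\ne i$; its only free direction is $i$. Any two regions confine some coordinate to different arcs, so they are at distance at least $\varepsilon n$. Each region is a union of flats in its free directions. Call these flats its **sheets**.

Fix $i$. More than half of all $i$-lines lie in sheets of the regions $B_C$, and each such sheet contains at most $n^{d-3}$ of them. Make all the $i$-lines negative in one sheet after another, until fewer than $n^{d-3}$ negative lines remain to be placed. Place those in $B_i$, which contains at least $(\varepsilon n)^{d-1}$ lines. Do this for every $i$, and make all other lines positive. This gives the required flux, and parallel edges within a sheet always have the same sign.

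Suppose a directed cycle is shorter than $\varepsilon n$. It has edges of both signs in every direction that it uses. It thus meets some region, and it can meet only one. Every direction that it uses is then free in that region, so the cycle lies in a single sheet. But a sheet has no parallel edges of opposite signs. ∎

## 5. Earlier related work, and open cases.

For $d=2$, connectivity at non-extremal flux follows by duality from the theorems of Pretzel [12] and Propp [13]. Theorem 3 is a three-dimensional counterpart of the phase diagram in [13, Section 3]. There, local moves can fail only on the boundary of the diagram. Here they fail on a region with non-empty interior.

The comparison of two layers in Section 2 is in the spirit of Ryser's interchange theorem [14], which compares two rows of a zero-one matrix.

Hermele, Fisher and Balents [9] studied the three-dimensional model, with twists as its dynamics. It is also the spin-$\frac12$ $U(1)$ quantum link model, and in that setting the splitting of a flux sector into classes is called fragmentation. Steinegger, Banerjee, Huffman and Rammelmüller [18] found fragmentation at extremal flux. Sohal and Verresen [17] and Budde, Marinković and Pinto Barros [2] explained such examples through generalized symmetries. I know of no earlier classification of the classes, or proof of connectivity at non-extremal flux, for any $d\ge3$.

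For three-dimensional domino tilings, squares and hexagons correspond to the flips and trits of Milet and Saldanha [11]. Freire, Klivans, Milet and Saldanha [5] proved that these moves connect tilings of equal flux after refinement. Chandgotia, Sheffield and Wolfram [3] gave layered tilings of tori that have no short alternating cycles, and these suggested looking for Theorems 3(c) and 4. Hartarsky, Lichev and Toninelli [7] showed that every domino tiling of a box has a short alternating cycle.

The cyclic orientations are discrete relatives of the ABC flows of fluid mechanics [4]. The five-part partition in Proposition 17 is well known; it underlies, for example, the three-party process of Baumeler and Wolf [1]. Subcube partitions and their iteration are standard tools in query complexity [6, 10, 15]. The packing problem for three rectangles in Proposition 14 also occurs in work on the variable version of the local lemma [8], which refines Shearer's bound [16].

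Several questions are left open. Theorem 3 does not decide the case $Q=1$, and I do not know whether bounded moves suffice at balanced flux when $4\le d\le26$. The proofs give no bound on mixing times. Finally, Proposition 6 requires adjacent layers to obey the same degree constraints, which fails for the orientations that encode perfect matchings. So the results here do not settle local connectivity for domino tilings.
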